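\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\GX}{\mathcal G\!X}
\newcommand{\CX}{\mathcal C\!X}
\newcommand{\oCX}{\overline{\mathcal C\!X}}
\newcommand{\LX}{\mathcal L X}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
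\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\title{Chow quotients of torus actions as iterated blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Occhetta, Romano, Sol\'a Conde and Wi\'sniewski related the normalized Chow quotient of a $\C^*$-action to its GIT quotients by a triangle of blowups, assuming that the variety is smooth, that the action is equalized, and that no inner Bia{\l}ynicki-Birula cell is a divisor. We construct this triangle, with explicit centers and without normalizing, for every $\C^*$-action on a polarized complex projective variety, and we extend the construction to tori of any rank. For smooth varieties we determine when the rhombuses of the triangle are Cartesian; this can fail under the original hypotheses. In the equalized case we also show that smoothness of the vertices forces all the maps to be blowups with smooth centers.
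\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The GIT quotients of a projective variety by a torus depend on a linearization, and they change birationally when the linearization crosses a wall \cite{Th96,DH}. For $\C^*$-actions this mechanism underlies W{\l}odarczyk's approach to the factorization of birational maps \cite{Wl}. The Chow quotient \cite{KSZ,Kap}, which parametrizes the closures of the general orbits and their limit cycles, dominates all the GIT quotients. One would therefore like to build it from any one of them by explicit blowups.

Let $\C^*$ act nontrivially on a polarized pair $(X,L)$, and let $a_0<\dots<a_r$ be the weights of $L$ at the fixed points; $r$ is the \emph{criticality} of the action. There is a geometric quotient $\GX_{k,k+1}$ for each interval $(a_k,a_{k+1})$, and a good quotient $\pi_k:\Xss(a_k)\to\GX_{k,k}$ for each $a_k$. For $i<j$, the \emph{pruning} $X_{i,j}$ is a birational model of $X$ whose geometric quotients are $\GX_{i,i+1},\dots,\GX_{j-1,j}$ (Section \ref{sec:prun}). We write $\oCX$, $\oCX_{i,j}$ for the Chow quotients of $X$, $X_{i,j}$, and $\CX$, $\CX_{i,j}$ for their normalizations.

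Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite[Theorem 1.1]{ORSW} arranged the $\CX_{i,j}$ in a triangle of normalized blowups, under three assumptions:
\begin{itemize}
\item[(H)] $X$ is smooth; the action is \emph{equalized}, that is, it has no nontrivial finite isotropy groups; and the Bia{\l}ynicki-Birula cells of the inner fixed point components have codimension at least two.
\end{itemize}
The last assumption is relaxed at the weights $a_1$, $a_{r-1}$ in \cite[Corollary 7.1]{ORSW}, and the result is used in that form in \cite{OS}.

Our main statement removes the three assumptions and the normalization. To describe the centers, let $0<k<r$, decompose $\pi_{k*}\cO=\bigoplus_{u\in\Z}\cR_u$ by weights, and set
\[
\cJ_k:=\cR_v\cdot\cR_{-v}\subset\cO_{\GX_{k,k}},\qquad v>0\text{ sufficiently divisible}.
\]
The zero set of $\cJ_k$ is the image of the fixed points of weight $a_k$. By the \emph{main component} of a fiber product of birational morphisms we mean the unique irreducible component that dominates the base, with its reduced structure.

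\begin{theorem}\label{thm:main}
Let $(X,L)$ be a polarized pair, with $X$ not necessarily normal, endowed with any nontrivial $\C^*$-action. Then $\oCX=\oCX_{0,r}$, $\oCX_{i,i+1}=\GX_{i,i+1}$, and there is a commutative diagram of birational morphisms
\begin{equation}\label{eq:triangle}
\begin{tikzcd}[column sep={3.3em,between origins},row sep={3em,between origins}]
&&&&\oCX_{0,r}\ar[dl,"s"']\ar[dr,"d"]&&&&\\
&&&\oCX_{0,r-1}\ar[dl,"s"']\ar[dr,"d"]&&\oCX_{1,r}\ar[dl,"s"']\ar[dr,"d"]&&&\\
&&\oCX_{0,r-2}\ar[dl,dotted,no head]&&\oCX_{1,r-1}&&\oCX_{2,r}\ar[dr,dotted,no head]&&\\
&\oCX_{0,2}\ar[dl,"s"']\ar[dr,"d"]&&&\cdots&&&\oCX_{r-2,r}\ar[dl,"s"']\ar[dr,"d"]&\\
\GX_{0,1}\ar[dr]&&\GX_{1,2}\ar[dl]&&\cdots&&\GX_{r-2,r-1}\ar[dr]&&\GX_{r-1,r}\ar[dl]\\
&\GX_{1,1}&&&\cdots&&&\GX_{r-1,r-1}&
\end{tikzcd}
\end{equation}
with the following properties.
\begin{enumerate}
\item For $j-i\geq2$, the map $s:\oCX_{i,j}\to\oCX_{i,j-1}$ is the blowup of the inverse image ideal of $\cJ_{j-1}$, and $d:\oCX_{i,j}\to\oCX_{i+1,j}$ is the blowup of the inverse image ideal of $\cJ_{i+1}$.
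\item The top vertex of each rhombus is the main component of the fiber product of its two lower arrows.
\end{enumerate}
The same holds for the varieties $\CX_{i,j}$, after normalizing the blowups and the main components.
\end{theorem}

The rank of the torus is not a restriction either. For a torus $T$, the intervals $[a_k,a_{k+1}]$ are replaced by the chambers of the moment polytope $\Delta$. Every inner wall $\rho$ carries an ideal $\cJ_\rho$, and every full-dimensional rational polytope $P\subset\Delta$ defines a pruning $X_P$. Let $\LX$ be the inverse limit of the GIT quotients. A point $g\in\LX$ selects one orbit for each chamber, and we put
\[
Z_g:=\sum_O|T_O|\cdot\overline O,
\]
where $O$ runs over the distinct orbits selected by $g$, and $T_O$ is the isotropy group.

\begin{theorem}\label{thm:torus}
Let a torus $T$ act faithfully on a polarized pair $(X,L)$.
\begin{enumerate}
\item The map $g\mapsto Z_g$ is a closed immersion $(\LX)_\red\hookrightarrow\Chow(X)$. It identifies the irreducible component containing the general orbits with $\oCX$.
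\item For full-dimensional rational polytopes $P'\subset P\subset\Delta$, the Chow quotient of $X_P$ is obtained from that of $X_{P'}$ by a sequence of blowups, each along the inverse image of an ideal $\cJ_\rho$. There is one blowup for each chamber that meets the interior of $P$ but not that of $P'$.
\end{enumerate}
In particular, $\oCX$ is obtained from the quotient of any given chamber by one such blowup for each of the other chambers.
\end{theorem}

The case of a single wall is due to Thaddeus \cite[Theorem 1.9]{Th96}, and Lemma \ref{lem:wall} is a reformulation of his result. The comparison of $\oCX$ with one component of $\LX$ is not new either. Hu \cite[Theorem 3.8]{Hu} obtained a homeomorphism under a technical assumption. B\"aker, Hausen and Keicher \cite[Propositions 2.4, 2.5]{BHK} state an isomorphism, by reduction to the toric case, which they quote from \cite{KSZ,CM}; they use only its normalized form. Our proof of Theorem \ref{thm:torus}(1) is direct and treats all the components of $\LX$. For smooth varieties with a $\C^*$-action, Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM} studied a related system of stacks of equivariant stable maps, connected by weighted blowups.

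In \cite{ORSW} the top of each rhombus is stated to be the normalization of the \emph{whole} fiber product. From this it is deduced that every \emph{maximal chain}, that is, every chain of orbits from the sink to the source, is a limit of general orbits \cite[Corollary 5.9]{ORSW}. Inverse limits of GIT quotients are known to be larger than Chow quotients in some cases \cite[\S7]{Th99}, and it turns out that (H) does not prevent this. The exact condition is the following (see \S\ref{ssec:rank1} for the cells $X^\pm$).

\begin{theorem}\label{thm:cart}
In Theorem \ref{thm:main}, let $X$ be smooth of dimension $n$. The following are equivalent:
\begin{itemize}
\item[(a)] every rhombus of \eqref{eq:triangle} is Cartesian in the category of reduced schemes;
\item[(b)] every maximal chain supports a cycle of $\oCX$;
\item[(c)] the reducible maximal chains form a family of dimension at most $n-2$.
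\end{itemize}
If the inner fixed points are isolated, they are also equivalent to:
\begin{itemize}
\item[(d)] for all inner fixed points $p,p'$ with $X^-(p)\cap X^+(p')\neq\emptyset$,
\[\dim\big(X^-(p)\cap X^+(p')\big)\leq\dim X^-(p)+\dim X^+(p')-n+1.\]
\end{itemize}
If these conditions hold and the action is equalized, then the rhombuses are Cartesian squares of schemes, and the $\oCX_{i,j}$ are local complete intersections.
\end{theorem}

\begin{corollary}\label{cor:range}
An action satisfying {\rm(H)}, with $\dim X=n$ and criticality $r$, for which {\rm(b)} fails exists if and only if $n\geq4$, $r\geq3$ and $(n,r)\neq(4,3)$.
\end{corollary}

Thus main components cannot be avoided in Theorem \ref{thm:main}, nor in \cite[Theorem 1.1]{ORSW}. On the other hand, (a)--(c) hold for every action on a convex variety (Proposition \ref{prop:convex}), which covers the setting of \cite[Theorem 1.2]{ORSW} and of \cite{OS}.

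In those references convexity is used to prove that the maps $s,d$ have smooth centers: on the two outer sides of the triangle in \cite{ORSW}, and everywhere in \cite{OS} when the Picard number is one. Our last result is a necessary and sufficient condition, which does not require the rhombuses to be Cartesian. A \emph{smooth blowup} is the blowup of a smooth variety along a smooth center, possibly empty or disconnected; we always discard the divisorial components of the center. Two subvarieties are \emph{nested} if one contains the other.

\begin{theorem}\label{thm:smooth}
In Theorem \ref{thm:main}, let $X$ be smooth and the action equalized. Let $j-i\geq3$, and assume that $\CX_{i',j'}$ is smooth whenever $i'<j'$ and $[i',j']\subsetneq[i,j]$. Then
\[\CX_{i,j-1}\longrightarrow\CX_{i+1,j-1}\longleftarrow\CX_{i+1,j}\]
are smooth blowups, say with centers $Z_1$, $Z_2$. The variety $\CX_{i,j}$ is smooth if and only if each component of $Z_1$ and each component of $Z_2$ are transversal or nested. In that case $\oCX_{i,j}=\CX_{i,j}$, and the two arrows leaving it are smooth blowups.
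\end{theorem}

In particular, whenever all the $\CX_{i,j}$ are smooth, the Chow quotient gives a strong factorization of $\GX_{0,1}\dashrightarrow\GX_{r-1,r}$.

\subsection*{Outline}
Sections \ref{sec:prelim} and \ref{sec:prun} set up GIT quotients, wall ideals and prunings for a torus of any rank. In Section \ref{sec:Chow} we embed the reduced inverse limit in the Chow variety, and Theorems \ref{thm:main} and \ref{thm:torus} follow in Section \ref{sec:main}. Section \ref{sec:cart} contains the proofs of Theorem \ref{thm:cart} and Corollary \ref{cor:range}, and Section \ref{sec:smooth} that of Theorem \ref{thm:smooth}. Section \ref{sec:final} discusses the role of the normalization and of the ground field.

\section{Preliminaries on torus actions and GIT quotients}\label{sec:prelim}

Varieties are integral schemes of finite type over $\C$. Let $T$ be a torus of dimension $q$, with character lattice $M$. An action on a polarized pair $(X,L)$ is an action on a projective variety $X$ together with a linearized ample line bundle $L$. After twisting the linearization by a character we may divide $T$ by the kernel of the action, so we assume that the action is faithful. We also replace $L$ by a very ample multiple, which only rescales the weights, and embed $X$ in $\PP:=\PP(\HH^0(X,L))$.

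\subsection{Polytopes and quotients}\label{ssec:poly}
Choose a basis of $\HH^0(X,L)$ made of weight vectors. For $x\in\PP$, let $\Delta(x)\subset M\otimes\R$ be the convex hull of the weights of the basis elements that do not vanish at $x$. It depends only on the orbit $O=Tx$, so we also write $\Delta(O)$. The \emph{moment polytope} $\Delta$ is the polytope of a general point of $X$. We put $X^\circ:=\{x\in X\mid\Delta(x)=\Delta\}$. This is a dense open set, and its general point has trivial isotropy.

Let $A_{m,u}$ be the subspace of weight $u$ in $\HH^0(X,mL)$. For a rational point $\tau\in\Delta$ set $\GX(\tau):=\Proj\bigoplus_m A_{m,m\tau}$. We use the following standard facts (see \cite{KSZ} and \cite[Chapters 5, 6]{GKZ}).
\begin{itemize}
\item[(P1)] The orbits in $\overline O$ correspond bijectively to the faces of $\Delta(O)$, and $\dim O=\dim\Delta(O)$.
\item[(P2)] If $\dim O=q$, then $|T_O|\deg\overline O=q!\vol\Delta(O)$, where $M$ has covolume one.
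\item[(P3)] $\GX(\tau)$ is the good quotient of $\Xss(\tau)=\{x\in X\mid\tau\in\Delta(x)\}$, and it is a closed subvariety of the corresponding quotient of $\PP$. An orbit $O$ is closed in $\Xss(\tau)$ if and only if $\tau$ lies in the relative interior of $\Delta(O)$.
\end{itemize}

\subsection{The inverse limit}
Fix a rational polyhedral subdivision of $\Delta$ such that each of the finitely many polytopes $\Delta(x)$, $x\in X$, is a union of cells; any such subdivision will do. Its $q$-dimensional cells are the \emph{chambers}, and a common facet of two chambers is an \emph{inner wall}.

The set $\Xss(\tau)$ is constant on the relative interior of a cell $\sigma$. We denote it by $\Xss(\sigma)$, and its quotient by $\pi_\sigma:\Xss(\sigma)\to\GX_\sigma$. For a chamber this quotient is geometric. If $\rho$ is a face of $\sigma$, the inclusion $\Xss(\sigma)\subset\Xss(\rho)$ induces a surjection $\GX_\sigma\to\GX_\rho$. The inverse limit $\LX$ of this system is a closed subscheme of the product of the $\GX_\sigma$ over all chambers. We write its points as $g=(g_\sigma)$, and view each $g_\sigma$ as an orbit.

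\subsection{Crossing a wall}
Let $\rho$ be the wall between the chambers $\sigma_-$ and $\sigma_+$, and write $\pi_{\rho*}\cO=\bigoplus_{u\in M}\cR_u$. Take $v\in M$ pointing from $\rho$ into the interior of $\sigma_+$. The algebras $\bigoplus_{k\geq0}\cR_{\pm kv}$ are of finite type, so after replacing $v$ by a multiple they are generated in degree one. Define
\[\cJ_\rho:=\cR_v\cdot\cR_{-v}\subset\cR_0=\cO_{\GX_\rho}.\]
This definition is symmetric in $\sigma_-$ and $\sigma_+$.

\begin{lemma}[cf. {\cite[Theorem 1.9]{Th96}}]\label{lem:wall}
The maps $\GX_{\sigma_\pm}\to\GX_\rho$ are birational. The zero set of $\cJ_\rho$ consists of the closed orbits of dimension less than $q$. If $W$ is a variety with a birational morphism to $\GX_{\sigma_-}$, then the closure of the graph of $W\dashrightarrow\GX_{\sigma_+}$ is the blowup of $W$ along $\cJ_\rho\cdot\cO_W$.
\end{lemma}

\begin{proof}
Let $\tau$ be a rational point in the relative interior of $\rho$. The set $\Xss(\rho)$ is covered by the affine sets $X_f=\Spec R$, with $f\in A_{m,m\tau}$, $m>0$. A point $x\in X_f$ lies in $\Xss(\sigma_\pm)$ if and only if $\tau\pm\epsilon v\in\Delta(x)$ for some rational $\epsilon>0$. Dividing sections by powers of $f$, we see that this happens if and only if some element of $R_{\pm kv}$, $k>0$, does not vanish at $x$. Hence, over $\Spec R_0$,
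\[\GX_{\sigma_\pm}=\Proj\bigoplus_{k\geq0}R_{\pm kv}=\Proj\bigoplus_{k\geq0}(R_{\pm v})^k.\]
Moreover, $R_vR_{-v}$ does not vanish on a closed orbit $O$ if and only if $\Delta(O)$ contains both chambers. By (P1) and (P3) this means that $\dim O=q$.

Choose nonzero elements $c_\pm\in R_{\pm v}$, and consider the ideals $I_\pm:=c_\mp R_{\pm v}$ of $R_0$. Since $R$ is a domain, the formula above says that $\GX_{\sigma_\pm}$ is the blowup of $I_\pm$. In particular $I_-\cO_W$ is invertible, and the closure of the graph is the blowup of $I_+\cO_W$. Since $I_+I_-=c_+c_-R_vR_{-v}$, this is also the blowup of $\cJ_\rho\cO_W$. These local identifications are the identity on a dense open set, so they glue.
\end{proof}

\subsection{Actions of $\C^*$}\label{ssec:rank1}
Let $T=\C^*$. The \emph{sink} and the \emph{source} of the orbit of $x$ are $\lim_{t\to\infty}tx$ and $\lim_{t\to0}tx$. With the sign convention of \cite{ORSW}, their weights are the left and right endpoints of $\Delta(x)$. We subdivide $\Delta=[a_0,a_r]$ at the values $a_k$, and denote by $Y_k$ the set of fixed points of weight $a_k$. A fixed point component is \emph{inner} if it lies in some $Y_k$ with $0<k<r$. For a set $F$ of fixed points, $X^+(F)$ and $X^-(F)$ are the sets of points with source, respectively sink, in $F$.

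A \emph{chain} is a sequence of one-dimensional orbits in which the source of each orbit is the sink of the next one; these common points are its \emph{nodes}. It is \emph{maximal} if it goes from $Y_0$ to $Y_r$. Two orbits, in $\GX_{k-1,k}$ and $\GX_{k,k+1}$, have the same image in $\GX_{k,k}$ if and only if they are equal or form a chain with node in $Y_k$. Therefore the points of $\LX$ are the maximal chains.

\section{Prunings}\label{sec:prun}

The next definition extends \cite[Definition 3.1]{ORSW} to any rank.

\begin{definition}
The \emph{pruning} of $(X,L)$ along a $q$-dimensional rational polytope $P\subset\Delta$ is
\[X_P:=\Proj A_P,\qquad A_P:=\bigoplus_{m\geq0}\ \bigoplus_{u\in mP\cap M}A_{m,u}.\]
For $T=\C^*$ and $i<j$, we denote by $X_{i,j}$ the pruning along any rational interval $[\tau_-,\tau_+]$ with $\tau_-\in(a_i,a_{i+1})$, $\tau_+\in(a_{j-1},a_j)$ and $\tau_-<\tau_+$.
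\end{definition}

Fix finitely many bihomogeneous generators of $\bigoplus A_{m,u}$. By Gordan's lemma, the monomials in them whose degree lies in the cone over $P$ form a finitely generated monoid. So $A_P$ is a finitely generated domain, and $X_P$ is a projective variety with a $T$-action. We polarize it by $\cO(m)$, with $m$ sufficiently divisible, and divide the weights by $m$. Note that $X_\Delta=X$.

\begin{lemma}\label{lem:prun}
The natural equivariant map $X\dashrightarrow X_P$ is birational, and the moment polytope of $X_P$ is $P$. For every rational $\tau$ in the interior of $P$, this map identifies the $\tau$-semistable sets of $X$ and $X_P$, and hence their quotients.
\end{lemma}

\begin{proof}
In large divisible degrees the section ring of $X_P$ coincides with $A_P$. Thus the moment polytope is $P$, and both semistable sets are covered by the nonvanishing loci of the sections $f\in A_{m,m\tau}$, $m>0$. Since $\tau$ is interior, every $h\in A_{m',u}$ satisfies $f^Nh\in A_P$ for $N\gg0$. So $A_P$ and $\bigoplus A_{m,u}$ have the same localization at $f$.
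\end{proof}

\section{Chow quotients}\label{sec:Chow}

We use the classical Chow variety \cite[Chapters 3, 4]{GKZ}. An effective $q$-cycle $Z$ of degree $e$ in $\PP$ has a \emph{Chow form} $R_Z(h_0,\dots,h_q)$, defined up to a scalar. It has degree $e$ in each of the $q+1$ linear forms $h_i$, it is symmetric up to sign, and it is multiplicative in $Z$. It vanishes precisely when the $h_i$ have a common zero on $Z$. The Chow forms of the cycles supported on $X$ form a reduced closed subscheme $\Chow(X)$ of a projective space. The \emph{Chow quotient} $\oCX$ is the closure in $\Chow(X)$ of the set of closures of general orbits. We will need the following fact \cite[Chapter 4, Theorem 2.2]{GKZ}: for zero-cycles, the Chow form gives a closed immersion of $\Sym^e\PP$ in the projective space of forms of degree $e$.

Without equalization the limit cycles need not be reduced, so we cannot pass to the Hilbert scheme as in \cite[Section 4]{ORSW}. Instead we cut the cycles with linear spaces. Put $e:=q!\vol\Delta$.

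\begin{lemma}\label{lem:cycle}
Let $g\in\LX$. The polytopes of the distinct orbits among the $g_\sigma$ cover $\Delta$ and have disjoint interiors. Hence $\deg Z_g=e$, and $Z_g$ determines $g$.
\end{lemma}

\begin{proof}
Let $O=g_\sigma$, and let $\sigma'\subset\Delta(O)$ be a chamber sharing a wall $\rho$ with $\sigma$. By (P3), $O$ is closed in $\Xss(\rho)$. Since $g_{\sigma'}$ and $O$ have the same image in $\GX_\rho$, the closure of $g_{\sigma'}$ contains $O$. Both orbits have dimension $q$, so they are equal. Any two chambers in the convex set $\Delta(O)$ are joined by a sequence of adjacent chambers in it. Thus $g_{\sigma'}=O$ if and only if $\sigma'\subset\Delta(O)$. This gives the first assertion and recovers $g$ from $Z_g$. The degree follows from (P2).
\end{proof}

Let us say that a linear space $H\subset\PP$ of codimension $q$ is \emph{good} for $g$ if it meets the support of $Z_g$ only in the orbits $g_\sigma$, and meets these transversally. By Bertini's theorem a general $H$ is good. If $H=\{h_1=\dots=h_q=0\}$ is good and $Z_g\cdot H=y_1+\dots+y_e$, then
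\begin{equation}\label{eq:poisson}
R_{Z_g}(h_0,h_1,\dots,h_q)=c\prod_{l=1}^e h_0(y_l),
\end{equation}
with $c\neq0$ independent of $h_0$. Indeed, for a single component $\overline O$ the left side has degree $\deg\overline O$ in $h_0$, and vanishes on exactly $\deg\overline O$ distinct hyperplanes.

\begin{lemma}\label{lem:section}
Let $H$ be good for $g$. For each point $p$ of $Z_g\cdot H$ choose a chamber $\sigma(p)$ with $p\in g_{\sigma(p)}$. Then $H$ is good for every $g'$ in an analytic neighborhood of $g$ in $\LX$, and
\[Z_{g'}\cdot H=\sum_p\gamma_p(g'_{\sigma(p)}).\]
Here $\gamma_p$ is a holomorphic map from a neighborhood of $g_{\sigma(p)}$ in $\GX_{\sigma(p)}$ to $\Sym^{|T_p|}\PP$. It sends $g_{\sigma(p)}$ to $|T_p|\,p$, and each orbit to a zero-cycle supported on that orbit.
\end{lemma}

\begin{proof}
Fix $p$, and take a rational point $\tau$ in the interior of $\sigma(p)$. Let $Q$ be the corresponding quotient of $\PP$; it contains $\GX_{\sigma(p)}$. The orbit of $p$ is closed in the semistable set of $\PP$, and $T_p$ is finite. By Luna's slice theorem \cite{Lu} there is a $T_p$-invariant complex submanifold $S\ni p$ such that $T\times^{T_p}S$ maps isomorphically onto an open subset of $\PP$, and $S/T_p$ onto an open subset of $Q$.

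The map $T\times S\to\PP$ is a local biholomorphism at $(1,p)$. So there is a submersion from a neighborhood of $p$ in $\PP$ to $S$, whose fibers are open pieces of orbits. As $H$ is transversal to $Tp$, after shrinking $S$ this submersion restricts to a biholomorphism $U_p\to S$, where $U_p$ is a neighborhood of $p$ in $H$. We take the $U_p$ pairwise disjoint.

Transport the action of $T_p$ from $S$ to $U_p$. The map $y\mapsto\sum_{t\in T_p}ty$ descends to a holomorphic map $\gamma_p:S/T_p\to\Sym^{|T_p|}\PP$. An orbit $O'\in S/T_p$ meets $U_p$ transversally in $|T_p|/|T_{O'}|$ points, and $\gamma_p(O')$ is the sum of these points, each with multiplicity $|T_{O'}|$.

Now let $g'$ be close to $g$. For each orbit $O'$ of $g'$, let $n(O')$ be the total number of points of $O'$ in those $U_p$ for which $g'_{\sigma(p)}=O'$. They are isolated points of $\overline{O'}\cap H$. This intersection has at most $\deg\overline{O'}$ irreducible components, by B\'ezout's inequality \cite[Example 8.4.2]{Fu}. So $n(O')\leq\deg\overline{O'}$. On the other hand, Lemma \ref{lem:cycle} gives
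\[\sum_{O'}|T_{O'}|\,n(O')=\sum_p|T_p|=\deg Z_g=\deg Z_{g'}=\sum_{O'}|T_{O'}|\deg\overline{O'}.\]
Hence $n(O')=\deg\overline{O'}$ for all $O'$, and $\overline{O'}\cap H$ has no other points.
\end{proof}

\begin{proposition}\label{prop:morphism}
The map $z:(\LX)_\red\to\Chow(X)$, $g\mapsto Z_g$, is a morphism.
\end{proposition}

\begin{proof}
By GAGA it suffices to show that $z$ is holomorphic near a given point $g$. Let $\mathbf h$, $\mathbf h'$ be $(q+1)$-tuples of linear forms at which $R_{Z_g}$ does not vanish, and consider the function
\begin{equation}\label{eq:ratio}
g'\longmapsto R_{Z_{g'}}(\mathbf h)/R_{Z_{g'}}(\mathbf h').
\end{equation}
Suppose first that the tuples differ only in their $i$-th entries, and that the other entries define a space $H$ that is good for $g$. By \eqref{eq:poisson}, the ratio is the product of the values of $h_i/h_i'$ at the points of $Z_{g'}\cdot H$. It is holomorphic near $g$ by Lemma \ref{lem:section}.

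If the pair $(\mathbf h,\mathbf h')$ is general, we can pass from $\mathbf h$ to $\mathbf h'$ by $q+1$ steps of this kind. So \eqref{eq:ratio} is again holomorphic near $g$. Fix a general $\mathbf h'$. The evaluations at finitely many general tuples $\mathbf h$ give linear coordinates on the space of forms. Therefore all the affine coordinates of $z(g')$ in the chart $\{R(\mathbf h')\neq0\}$ are holomorphic near $g$.
\end{proof}

The proof of the next statement uses traces, as in Barlet's theory of cycles \cite{Ba}; that theory also underlies Kapranov's morphism from the Chow quotient to a GIT quotient \cite[\S0.4]{Kap}.

\begin{proposition}\label{prop:immersion}
The morphism $z$ is a closed immersion.
\end{proposition}

\begin{proof}
It is proper, and it is injective by Lemma \ref{lem:cycle}. It remains to show that it is surjective on cotangent spaces. The cotangent space of $(\LX)_\red$ at $g$ is spanned by the functions $g'\mapsto f(g'_\sigma)$, where $\sigma$ is a chamber and $f$ is holomorphic near $g_\sigma$ on the ambient quotient $Q\supset\GX_\sigma$ used above. We show that each of them is a pullback by $z$.

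Let $H=\{h_1=\dots=h_q=0\}$ be good for $g$. Pick $p\in H\cap g_\sigma$, and set $\sigma(p)=\sigma$ in Lemma \ref{lem:section}. Let $F$ be the holomorphic function, on a neighborhood in $\PP$ of the support of $Z_g\cdot H$, that is the pullback of $f$ near $p$ and is zero near the other points. The function
\[\operatorname{Tr}F:\ y_1+\dots+y_e\longmapsto F(y_1)+\dots+F(y_e)\]
is holomorphic on $\Sym^e\PP$ near $Z_g\cdot H$. So it extends locally to a holomorphic function on the projective space of forms of degree $e$. Compose this extension with the linear projection $R\mapsto R(\,\cdot\,,h_1,\dots,h_q)$, which is defined at $z(g)$ by \eqref{eq:poisson}. By Lemma \ref{lem:section}, the value of the composition at $z(g')$ is
\[\operatorname{Tr}F(Z_{g'}\cdot H)=|T_p|\,f(g'_\sigma).\]
Dividing by $|T_p|$ finishes the proof.
\end{proof}

\section{Proof of the main statement}\label{sec:main}

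For a nonempty set $\cS$ of chambers, let $\Gamma_\cS$ be the closure of the image of $X^\circ$ in $\prod_{\sigma\in\cS}\GX_\sigma$, with its reduced structure. For $\cS'\subset\cS$, the projection $\Gamma_\cS\to\Gamma_{\cS'}$ is birational.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By Lemma \ref{lem:cycle}, if one of the orbits $g_\sigma$ lies in $X^\circ$, then all of them coincide. So the image of $X^\circ$ is open in $\LX$, and its closure is an irreducible component. A general $x\in X^\circ$ has trivial isotropy, so $z$ sends the corresponding point of $\LX$ to the cycle $\overline{Tx}$. Part (1) now follows from Propositions \ref{prop:morphism} and \ref{prop:immersion}.

Let $\cS(P)$ be the set of chambers that meet the interior of $P$. Apply (1) to $X_P$, using a subdivision of $P$ that refines the one induced from $\Delta$. By Lemma \ref{lem:prun}, the quotients attached to its chambers are the $\GX_\sigma$, $\sigma\in\cS(P)$, possibly repeated. Repeating a factor does not change the closure of the set of general orbits. Hence
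\begin{equation}\label{eq:graph}
\oCX_P\simeq\Gamma_{\cS(P)},
\end{equation}
where $\oCX_P$ is the Chow quotient of $X_P$.

As $P$ is convex, any two chambers of $\cS(P)$ are joined by a sequence of adjacent chambers of $\cS(P)$. We can therefore enlarge $\cS(P')$ to $\cS(P)$ one chamber at a time, in such a way that each new chamber $\sigma_+$ shares a wall $\rho$ with a chamber $\sigma_-$ of the set $\cS$ reached so far. The variety $\Gamma_{\cS\cup\{\sigma_+\}}$ is the closure of the graph of $\Gamma_\cS\dashrightarrow\GX_{\sigma_+}$. By Lemma \ref{lem:wall} it is the blowup of $\Gamma_\cS$ along the inverse image of $\cJ_\rho$. This proves (2). For the last assertion, take $P=\Delta$ and let $P'$ be a chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:graph}, $\oCX_{i,j}$ is the closure of the image of $X^\circ$ in $\GX_{i,i+1}\times\dots\times\GX_{j-1,j}$. In particular it does not depend on the choice of $\tau_\pm$, and we get $\oCX_{0,r}=\oCX$ and $\oCX_{i,i+1}=\GX_{i,i+1}$. Let $s$ forget the last factor and let $d$ forget the first one. The diagram commutes, and (1) is Lemma \ref{lem:wall} for the walls $a_{j-1}$ and $a_{i+1}$.

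The fiber product in the rhombus with top $\oCX_{i,j}$ is a closed subscheme of $\GX_{i,i+1}\times\dots\times\GX_{j-1,j}$. It contains $\oCX_{i,j}$, and it is isomorphic to the base over a dense open subset. This proves (2).

Finally, the normalized blowup of an ideal can be computed after pulling the ideal back to the normalization. Similarly, the main component of the fiber product of the normalizations is finite and birational over $\oCX_{i,j}$. This gives the statement for the $\CX_{i,j}$.
\end{proof}

\section{Cartesian rhombuses}\label{sec:cart}

In this section and the next, $T=\C^*$ and $X$ is smooth of dimension $n$. For $i<j$ put
\[\LX_{i,j}:=\GX_{i,i+1}\times_{\GX_{i+1,i+1}}\dots\times_{\GX_{j-1,j-1}}\GX_{j-1,j}.\]
These schemes form a triangle like \eqref{eq:triangle}, with $\LX_{0,r}=\LX$ on top. Its rhombuses are Cartesian and its arrows are surjective.

For a fixed point component $F$, let $\nu^\pm(F)$ be the number of positive, respectively negative, weights of the tangent space at a point of $F$. By \cite{BB}, $X^\pm(F)\to F$ is a bundle of affine spaces of dimension $\nu^\pm(F)$.

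Let $U_k$ be the semistable set of the chamber $[a_{k-1},a_k]$, and let $p\in Y_k$ be an inner fixed point. By Luna's theorem, a saturated analytic neighborhood of $p$ in $\Xss(a_k)$ is equivariantly isomorphic to a saturated neighborhood of the origin in the tangent space. In suitable coordinates
\begin{equation}\label{eq:local}
t\cdot(\xi,\eta,\zeta)=(t^\alpha\xi,\ t^{-\beta}\eta,\ \zeta),
\end{equation}
where $\alpha,\beta$ are tuples of positive integers. In this neighborhood $U_k=\{\xi\neq0\}$ and $U_{k+1}=\{\eta\neq0\}$. The next lemma is well known (cf. \cite{Th96}, \cite{Dr}, \cite[Lemma 5.7]{ORSW}).

\begin{lemma}\label{lem:bottom}
Let $0<k<r$. The preimage $B_k\subset U_k\times U_{k+1}$ of $\LX_{k-1,k+1}$ is irreducible of dimension $n+1$. If the action is equalized, then $\LX_{k-1,k+1}=\oCX_{k-1,k+1}$ is a smooth blowup of both $\GX_{k-1,k}$ and $\GX_{k,k+1}$.
\end{lemma}

\begin{proof}
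The pairs $(x,tx)$ with $x\in U_k\cap U_{k+1}$ form an irreducible subset of $B_k$ of dimension $n+1$. Any other point of $B_k$ has the form $((\xi,0,\zeta),(0,\eta,\zeta))$ in a chart \eqref{eq:local}. It is the limit, as $t\to0$, of the pairs $((\xi,t^\beta\eta,\zeta),(t^\alpha\xi,\eta,\zeta))$, which lie in that subset.

In the equalized case the action on each $U_k$ is free, so the geometric quotients are smooth. Away from $\pi_k(Y_k)$ the two maps to $\GX_{k,k}$ are isomorphisms. In \eqref{eq:local} all the entries of $\alpha,\beta$ equal one, so the invariants are generated by the $\xi_a\eta_b$ and $\zeta$. The chart $\xi_1\neq0$ of $\GX_{k-1,k}$ has coordinates $\xi_a/\xi_1$, $\xi_1\eta_b$, $\zeta$. The chart $\eta_1\neq0$ of $\GX_{k,k+1}$ has coordinates $\eta_b/\eta_1$, $\xi_a\eta_1$, $\zeta$. Their fiber product is smooth, with coordinates $\xi_1\eta_1$, $\xi_a/\xi_1$, $\eta_b/\eta_1$ $(a,b\neq1)$ and $\zeta$. These are the standard charts of the blowups of $\{\eta=0\}$ and of $\{\xi=0\}$.
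\end{proof}

\begin{lemma}\label{lem:dim}
Every irreducible component of $\LX$ has dimension at least $n-1$.
\end{lemma}

\begin{proof}
The preimage of $\LX$ in the smooth variety $U_1\times\dots\times U_r$ is the intersection of the preimages of $B_1,\dots,B_{r-1}$. By Lemma \ref{lem:bottom}, each of these is irreducible of codimension $n-1$. So the intersection has dimension at least $rn-(r-1)(n-1)=n+r-1$ at each of its points. It maps onto $\LX$ with fibers of dimension $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cart}]
By induction on $j-i$, condition (a) says that $(\LX_{i,j})_\red=\oCX_{i,j}$ for all $i<j$, that is, all the $\LX_{i,j}$ are irreducible. As $\LX$ maps onto each of them, this holds if and only if $\LX$ is irreducible. By Theorem \ref{thm:torus}(1), that is condition (b). The reducible chains form the complement in $\LX$ of the image of $X^\circ$, which is an irreducible open set of dimension $n-1$. So (b) implies (c), and (c) implies (b) by Lemma \ref{lem:dim}.

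Assume that the inner fixed points are isolated, so that $\nu^+(p)+\nu^-(p)=n$. For distinct inner fixed points $p,p'$ joined by an orbit from $p$ to $p'$, define the excess $\epsilon(p,p')$ by
\[\dim\big(X^-(p)\cap X^+(p')\big)=\nu^-(p)+\nu^+(p')-n+\epsilon(p,p').\]
The orbits from $p$ to $p'$ form a family of dimension $\nu^+(p')-\nu^+(p)-1+\epsilon(p,p')$. The orbits with source $p$, and those with sink $p$, form families of dimensions $\nu^+(p)-1$ and $\nu^-(p)-1$. So the maximal chains with nodes $p_1,\dots,p_k$, $k\geq1$, form a family of dimension at most
\[n-(k+1)+\sum_{l=1}^{k-1}\epsilon(p_l,p_{l+1}).\]
Condition (d) says that every excess is at most one, and then this number is at most $n-2$.

Conversely, the chains of three orbits with nodes $p,p'$ form a family of dimension $n-3+\epsilon(p,p')$. Each of them extends to a maximal chain, because the maps $\LX\to\LX_{i,j}$ are surjective. So (c) implies $\epsilon(p,p')\leq1$.

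Finally, let the action be equalized, and let $j-i\geq2$. Then $\LX_{i,j}$ is the fiber product of the $j-i-1$ smooth varieties $\LX_{k-1,k+1}$, $i<k<j$, over $j-i-2$ smooth geometric quotients. All of these have dimension $n-1$. If (a) holds, $\LX_{i,j}$ has the expected dimension $n-1$, so it is a local complete intersection. It is then Cohen--Macaulay and generically reduced, hence reduced, and $\LX_{i,j}=\oCX_{i,j}$.
\end{proof}

Recall that $X$ is \emph{convex} if $\HH^1(\PP^1,\mu^*T_X)=0$ for every morphism $\mu:\PP^1\to X$. In that case every $\mu^*T_X$ is globally generated \cite[Lemma 10]{FP}.

\begin{proposition}\label{prop:convex}
Conditions {\rm(a)--(c)} hold for every $\C^*$-action on a convex variety.
\end{proposition}

\begin{proof}
Let $x$ have sink $p\in F$ and source in $F'$, where $F\neq F'$ are inner components. Let $\mu:\PP^1\to X$ extend $t\mapsto tx$. The tangent space at $x$ is spanned by the values at $1$ of the weight vectors of $\HH^0(\PP^1,\mu^*T_X)$. Such a section has the form $t\mapsto t^m(t\cdot w)$, where $w$ is its value at $1$. If $m\leq0$, then $t\cdot w$ converges as $t\to0$, so $w$ is tangent to $X^+(F')$ by \eqref{eq:local}. If $m>0$, then $t\cdot w\to0$ as $t\to\infty$, so $w$ is tangent to $X^-(p)$.

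Thus $X^-(p)$ and $X^+(F')$ are transversal, and the orbits from $p$ to $F'$ form a family of dimension at most $\nu^-(F)-\nu^-(F')-1$. Choosing the orbits one after another, we find that the maximal chains with nodes in $F_1,\dots,F_k$ form a family of dimension at most
\[\big(n-\nu^-(F_1)-1\big)+\sum_{l=1}^{k-1}\big(\nu^-(F_l)-\nu^-(F_{l+1})-1\big)+\big(\nu^-(F_k)-1\big)=n-1-k.\]
So (c) holds.
\end{proof}

\begin{example}\label{ex:toric}
Let $n\geq4$ and $r\geq3$. For $u\in\R^{n-3}_{\geq0}$ put $|u|=\sum u_i$, and consider the lattice polytopes
\begin{align*}
\Pi_1&=\big\{(\theta,u)\in\R\times\R^{n-3}_{\geq0}\ \big|\ -|u|\leq\theta\leq1+|u|,\ \ |u|\leq r\big\},\\
\Pi_2&=\Big\{(\theta',w)\in\R^2\ \Big|\ -3r\leq\theta'\leq3r,\ \ \sum_{l=1}^{r-2}\max(0,\theta'-l)\leq w\leq3r^2\Big\}.
\end{align*}
The first is combinatorially a prism over a simplex, with edge directions $e_\theta$, $e_i\pm e_\theta$ and $e_i-e_j$. The second is a polygon with edge directions $(0,1)$ and $(1,l)$, $0\leq l\leq r-2$. Both are smooth. The linear form $h=\theta+\theta'$ takes values in $\{0,\pm1\}$ on the primitive edge directions of $\Pi_1\times\Pi_2$. Let $(X,L)$ be the polarized toric $n$-fold of
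\[\Pi:=(\Pi_1\times\Pi_2)\cap\{0\leq h\leq r\},\]
with the $\C^*$-action defined by $h$.

At the vertices of $\Pi_1\times\Pi_2$ we have $\theta\in\{-r,0,1,r+1\}$ and $\theta'\in\{\pm3r,1,\dots,r-2\}$. So the only ones in $\Pi$ are the vertices $p_{\theta,\theta'}$ with $\theta\in\{0,1\}$ and $1\leq\theta'\leq r-2$. On them $h$ takes the values $1,\dots,r-1$.

Every other vertex of $\Pi$ is the point where $\{h=0\}$ or $\{h=r\}$ crosses an edge whose primitive direction has $h=\pm1$. It is therefore a lattice point. The normals of the facets containing that edge, together with $h$, form a lattice basis. Hence $X$ is smooth. All tangent weights lie in $\{0,\pm1\}$, so the action is equalized. It has criticality $r$, and its inner fixed points are the $p_{\theta,\theta'}$. Counting ascending and descending edges gives
\[\nu^-(p_{0,l})=\nu^+(p_{1,l})=2,\qquad\nu^+(p_{0,l})=\nu^-(p_{1,l})=n-2.\]
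Thus (H) holds.

Condition (d) requires $\dim\big(X^-(p_{0,1})\cap X^+(p_{1,l})\big)\leq5-n$ whenever this intersection is nonempty. If $n\geq5$, it is violated by the orbit of the edge from $p_{0,1}$ to $p_{1,1}$. If $n=4$ and $r\geq4$, it is violated by the two-dimensional torus orbit of the face with vertices $p_{0,1},p_{1,1},p_{0,2},p_{1,2}$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Example \ref{ex:toric} gives the existence. Conversely, assume (H). If $r\leq2$, then $\LX$ is irreducible, by Lemma \ref{lem:bottom} when $r=2$. If $n\leq3$ there are no inner components, because they would have $\nu^++\nu^-\geq4$; so $r=1$.

Let $(n,r)=(4,3)$. The inner fixed points are isolated, with $\nu^\pm=2$. If (d) fails, then $V=X^-(p)\cap X^+(p')$ has dimension two for some $p\in Y_1$ and $p'\in Y_2$. The set $X^+(p')\setminus\{p'\}$ is closed in $U_2$, and $U_2$ contains $X^-(p)\setminus\{p\}\simeq\C^2\setminus\{0\}$. So $V\simeq\C^2\setminus\{0\}$. But $V$ is affine, being the intersection of two affine locally closed subvarieties of $X$. This is a contradiction.
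\end{proof}

\begin{remark}
Example \ref{ex:toric} contradicts \cite[Corollary 5.9]{ORSW}. The step that fails is in the proof of \cite[Lemma 5.8]{ORSW}. There it is assumed that a limit cycle remains a limit cycle when its first orbit is replaced by any other orbit with the same source.
\end{remark}

\section{Smoothness of the Chow quotient}\label{sec:smooth}

If the lower arrows of a rhombus are the blowups of two ideals, then its top is the blowup of their product, by Theorem \ref{thm:main}(2). Theorem \ref{thm:smooth} therefore rests on the following statement.

\begin{lemma}\label{lem:two}
Let $G$ be a smooth variety. Let $Z_1,Z_2\subset G$ be smooth irreducible closed subvarieties, of codimensions $c_1,c_2\geq2$ and with ideals $I_1,I_2$, that are not nested. If the normalization $W$ of the blowup of $I_1I_2$ is smooth, then $Z_1$ and $Z_2$ are transversal.
\end{lemma}

\begin{proof}
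Let $G_k\to G$ be the blowup of $Z_k$. The map $W\to V:=G_1\times_GG_2$ is finite. Let $\widetilde Z_1\subset G_2$ and $\widetilde Z_2\subset G_1$ be the strict transforms. Write $I_k\cO_W=\cO_W(-\Phi-D_k)$, where $\Phi,D_1,D_2$ are effective and $D_1,D_2$ have no common component. Then $D_k$ maps into $Z_k$.

Near a point $p\in Z_1\cap Z_2$ there are analytic coordinates $(x,y,z,u)$, each letter standing for a possibly empty tuple, such that $I_1$ and $I_2$ are generated by
\[f=(x,y)\qquad\text{and}\qquad g=(x-\phi(u),z),\quad\text{with }\phi(0)=0.\]
To see this, choose $x\subset I_1$ whose differentials at $p$ are a basis of the intersection of the two conormal spaces. Complete them to bases of these spaces with $y\subset I_1$ and $z\subset I_2$, and then to a coordinate system with $u$. Then $I_2=(x-\psi(y,u),z)$ for some $\psi$. Replace $x$ by $x-\psi(y,u)+\psi(0,u)$, and set $\phi(u)=\psi(0,u)$. In these coordinates $G_1$ and $G_2$ are the closures of the graphs of the maps $[f]$ and $[g]$ to projective spaces.

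\smallskip
\emph{Step 1: $D_1\cap D_2$ maps onto $Z_1\cap Z_2$.} Suppose that it misses the fiber over $p$. Then $(I_1+I_2)\cO_W$ is invertible near this fiber, so $[f:g]$ is holomorphic there.

We construct arcs through $p$, with parameter $\epsilon$, depending on $\lambda\in\C\setminus\{0,1\}$. If $\phi\not\equiv0$, take an arc $u(\epsilon)$ on which $\phi$ is not identically zero, and put $x=\lambda\phi(u(\epsilon))$, $y=z=0$. If $\phi\equiv0$, then $y$ and $z$ are nonempty, since $Z_1$ and $Z_2$ are not nested. In this case put $y_1=\epsilon$, $z_1=\lambda\epsilon$, and let the other coordinates be zero.

In both cases the limits of $[f]$ and of $[g]$ as $\epsilon\to0$ do not depend on $\lambda$, while the limits of $[f:g]$ are pairwise distinct. Lifting the arcs to $W$, we obtain infinitely many points with the same image in $V$, a contradiction.

\smallskip
\emph{Step 2: $D_1$ maps into $\widetilde Z_1$, and $D_2$ into $\widetilde Z_2$.} By symmetry and density it is enough to consider a point $w\in D_1\setminus D_2$. The claim is clear if $w$ lies over $Z_1\setminus Z_2$, so assume that it lies over a point $p$ as above. Let $\delta$ be a local equation of $\Phi$ at $w$. Then $f/\delta$ vanishes at $w$, and $g/\delta$ does not. Put $g_0=(-\phi(u),z)$. Since $g-g_0=(x,0)$, the tuple $g_0/\delta$ is holomorphic and has the same value at $w$ as $g/\delta$.

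So $\big((0,0,z,u),[g_0/\delta]\big)$ is a holomorphic map near $w$, whose value at $w$ is the image of $w$ in $G_2$. It sends the dense set $\{\delta\neq0\}$ into the graph of $[g]$ over $Z_1\setminus Z_2$. Hence it sends $w$ into $\widetilde Z_1$.

\smallskip
\emph{Step 3: $Z_1\cap Z_2$ has codimension $c_1+c_2$.} Let $K$ be one of its irreducible components. As $K\neq Z_k$, the fiber of $\widetilde Z_k\to Z_k$ over a general point of $K$ has dimension at most $\dim Z_k-1-\dim K$. By Step 1, some component of $D_1\cap D_2$ maps onto $K$. It has dimension $\dim G-2$, because $W$ is smooth. By Step 2 it is finite over $\widetilde Z_2\times_G\widetilde Z_1$. Therefore
\[\dim G-2\leq(\dim Z_1-1)+(\dim Z_2-1)-\dim K,\]
that is, $\dim K\leq\dim G-c_1-c_2$. The opposite inequality always holds.

\smallskip
\emph{Step 4: conclusion.} The scheme $V$ is locally defined by $\dim G$ equations in the smooth variety $G_1\times G_2$. By Step 3, its part over $Z_1\cap Z_2$ has dimension at most $\dim G-2$. The rest is smooth and irreducible of dimension $\dim G$. So $V$ is an irreducible local complete intersection, regular in codimension one. It is thus normal, and $V=W$.

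Suppose that the tangent spaces of $Z_1$ and $Z_2$ at $p$ lie in a hyperplane $H$ of the tangent space of $G$. Since $c_k\geq2$, there are vectors $v_k\in H$ not tangent to $Z_k$. They define points $[v_k]\in G_k$ over $p$. The image of the differential of $G_k\to G$ at $[v_k]$ is spanned by $v_k$ and the tangent space of $Z_k$, so it lies in $H$. Then the tangent space of $V$ at $([v_1],[v_2])$ has dimension at least $\dim G+1$. This contradicts the smoothness of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We use induction on $j-i$, starting from Lemma \ref{lem:bottom}. Thus $\oCX_{i',j'}=\CX_{i',j'}$ for the vertices below $\oCX_{i,j}$, and the arrows $s,d$ among them are smooth blowups. Put $G=\CX_{i+1,j-1}$, and let $I_1,I_2$ be the ideals of $Z_1,Z_2$. By Theorem \ref{thm:main}(2), $\oCX_{i,j}$ is the blowup of $I_1I_2$.

Suppose that $\CX_{i,j}$ is smooth. Given a component of $Z_1$ and a component of $Z_2$ that meet, remove all the other components from $G$; this does not affect their intersection. By Lemma \ref{lem:two}, they are transversal or nested.

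Conversely, assume this condition. Let $G_1\to G$ be the blowup of $Z_1$, with exceptional divisor $E$. Near a point of $Z_1\cap Z_2$, in suitable coordinates, the pair $(I_1,I_2)$ is one of
\[\big((y),(z)\big),\qquad\big((x),(x,z)\big),\qquad\big((x,y),(x)\big).\]
In the first two cases $I_2\cO_{G_1}$ is the ideal of a smooth subvariety. In the third it is the product of $\cO(-E)$ and the ideal of the strict transform of $Z_2$, which is smooth. So $\oCX_{i,j}\to G_1$ is a smooth blowup locally over $G$. The local centers glue, since they are the locus over which the map is not an isomorphism. The same argument applies to the other arrow. In particular $\oCX_{i,j}$ is smooth, and so it equals $\CX_{i,j}$.
\end{proof}

\begin{example}
Every pair of centers occurs. Let $Z_1,Z_2$ be smooth subvarieties, of codimension at least two, of a smooth projective variety $G$. Let $\C^*$ act on the second factor of $G\times\PP^1$, and let $X$ be the blowup of $Z_1\times\{\infty\}$ and $Z_2\times\{0\}$. Polarize $X$ by a large multiple of an ample class of $G\times\PP^1$ minus the exceptional divisors. The action is equalized of criticality three. Its geometric quotients are the blowup of $Z_1$, the variety $G$, and the blowup of $Z_2$. So $\oCX$ is the blowup of $I_1I_2$.

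If $G=\PP^2$ and $Z_1=Z_2$ is a point, all the Chow quotients are smooth, but the fiber product in the top rhombus has an additional component $\PP^1\times\PP^1$.
\end{example}

\section{Final remarks}\label{sec:final}

The unnormalized form of Theorem \ref{thm:main} differs from the normalized one already for projective spaces.

\begin{example}
Let $\C^*$ act on $\PP^4$ with weights $0,1,3,5,6$, and let $p$ be the fixed point of weight $3$. In the affine chart centered at $p$ the action is \eqref{eq:local}, with $\alpha=\beta=(2,3)$. The limits, as $t\to0$, of the orbits of
\[(\xi_1,\xi_2,t^2\eta_1,t^3\eta_2)\ \sim\ (t^2\xi_1,t^3\xi_2,\eta_1,\eta_2)\]
sweep out a surface $D$ in the threefold $\oCX$. The first representative has a semistable limit for the chambers to the left of $3$, and the second for those to the right. So, by \eqref{eq:graph}, this parametrization maps the local ring of $\oCX$ along $D$ into $\C(\xi,\eta)[[t^2,t^3]]$. If that local ring were normal, it would be the valuation ring of the order in $t$. But the invariant function $\xi_2\eta_2/(\xi_1\eta_1)$ has order one. Hence $\oCX$ is not normal.
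\end{example}

\begin{remark}
The division by $|T_p|$ in Proposition \ref{prop:immersion} is essential: the unnormalized statement is false in characteristic $\ell>0$. Consider $\PP^3$ with weights $0,0,1,\ell$, and let $C_\lambda$ be the line through $(1:\lambda:0:0)$ and $(0:0:0:1)$. The cycle $\ell C_\lambda$ is the limit of the orbit closures of $(1:\lambda:\epsilon:1)$ as $\epsilon\to0$. Its Chow coordinates are polynomials in $\lambda^\ell$. A morphism $\oCX\to\GX_{0,1}\to\GX_{0,0}=\PP^1$ would express $\lambda$ as a rational function of $\lambda^\ell$, which is impossible.
\end{remark}

Theorems \ref{thm:cart} and \ref{thm:smooth} concern only tori of rank one, and the second requires equalization. We do not know the corresponding criteria in higher rank, nor a version of Theorem \ref{thm:smooth} for orbifolds and weighted blowups.

\end{document}
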